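\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\lt}{\triangleleft}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Smallest Symmetric Extensions of Dihedral Quandles \\
and Triple Point Numbers in Thickened $3$-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Carter, Oshiro and Saito gave each dihedral quandle of odd order $m$ a connected, non-involutory extension with a good involution, of degree $2^{(m-1)/2}$. We determine the least possible degree, which is $2$, $4$ or $6$, and all degrees that occur with a solvable inner automorphism group.

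They also found non-orientable surface-knots in thickened $3$-manifolds $M\times[0,1]$ with large triple point numbers. We list the triple point numbers that occur for a given closed orientable $M$. If $H_1(M;\Z_2)\neq0$, every non-negative integer occurs. For any other reducible or Haken $M$, the only exception is $1$. Finally, we disprove their conjecture that surface-knots in $\R^4$ colored by their six-element quandle are null-homologous: the classes so represented form the subgroup of index $16$.
\end{abstract}

\section{Introduction}

In this paper, we prove sharp forms of the two theorems of Carter, Oshiro and Saito~\cite{COS}, on extensions of dihedral quandles and on triple points of non-orientable surfaces. We also disprove their conjecture about colored surfaces in $4$-space. The terms used here are explained in Section~\ref{prelimsec}.

A good involution allows a quandle to color a surface that has no orientation~\cite{KO}. For odd $m\geq 3$, the main construction of~\cite{COS} is a connected, non-involutory extension $\tilde R_m$ of the dihedral quandle $R_m$ that has a good involution. Its degree is $2^{(m-1)/2}$. Clark, Elhamdadi, Hou, Saito and Yeatman~\cite{CEHSY} later found such extensions of $R_3$ of all even degrees, and products with their quandles give extensions of $R_m$ of all degrees divisible by $6$. More quandles with good involutions are studied in~\cite{NY,Ta}. We show that the least degree is $2$ if $3\mid m$, is $4$ if $5\mid m$ and $3\nmid m$, and is $6$ otherwise. This follows from an arithmetic description of all degrees that occur with a solvable inner automorphism group (Theorem~\ref{extthm}).

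The {\it triple point number} $t(F)$ is the least number of triple points in a diagram of a surface-link $F$. In $\R^4$, Satoh showed that it is never $1$~\cite{Sat1}, and that two-component links attain every even value~\cite{Sat2}. Other families of links appear in~\cite{Caz,KO,O}, and Cazet~\cite{Caz} notes that all values computed up to then were even. For connected non-orientable surfaces, it is proved in~\cite{COS} that every multiple of $4$ occurs in some thickened $3$-manifold $M\times[0,1]$. There the manifold $M$ and the genus of the surface both grow with the value.

We fix a closed orientable $M$ and ask which values are attained by non-orientable surface-knots in $M\times[0,1]$. Theorem~\ref{TPthm} gives the complete answer unless $M$ is an irreducible, non-Haken $\Z_2$-homology sphere. The value $1$ occurs exactly when $H_1(M;\Z_2)\neq0$, and all other values, odd or even, always occur. If $b_1(M)>0$, the genus of the surface can be fixed as well. The lower bounds come from intersection numbers of decker curves, in the spirit of the triple linking numbers of~\cite{CKSS,Sat3}.

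The surfaces of~\cite{COS} represent multiples of a generator $[c]$ of the symmetric quandle homology group $H_3^{Q,\rho}(\tilde R_3)\cong\Z$. It is conjectured there that a colored surface-knot in $\R^4$ is always null-homologous. We show that exactly the multiples of $16[c]$ are represented in $\R^4$ (Theorem~\ref{conjthm}). The class turns out to be determined by the normal Euler number, and the smallest counterexamples have $64$ triple points.

Section~\ref{prelimsec} fixes notation and collects known facts. Extensions are treated in Section~\ref{extsec}, thickened $3$-manifolds in Section~\ref{triplesec}, and the conjecture in Section~\ref{conjsec}.

\section{Preliminaries}\label{prelimsec}

Our conventions follow~\cite{COS,KO}. All quandles are finite and all manifolds are smooth.

\subsection{Symmetric quandles}

A {\it quandle} is a set $X$ with an operation $\lt$ such that $x\lt x=x$ and each map $S_y:x\mapsto x\lt y$ is an automorphism. The $S_y$ generate the group $\Inn(X)$, which acts on the right. The quandle is {\it connected} if this action is transitive, and {\it involutory} if $S_y^2=1$ for all $y$. A {\it good involution} is an involution $\rho:x\mapsto\bar x$ that commutes with $\Inn(X)$ and satisfies $S_{\bar y}=S_y^{-1}$. The pair $(X,\rho)$ is then a {\it symmetric quandle}.

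As in~\cite{NY}, a {\it CNS quandle} is a connected, non-involutory symmetric quandle. On a connected quandle, $\rho$ is either the identity or free of fixed points, and in the first case the quandle is involutory. Hence a CNS quandle has even order.

If $P$ is a subgroup of a group $G$ and $s$ lies in the center of $P$, then $(G,P,s)$ denotes the quandle of right cosets with $Pg\lt Ph=Pgh^{-1}sh$. For odd $m$, the {\it dihedral quandle} $R_m$ is $\Z_m$ with $x\lt y=2y-x$. It equals $(D,\langle\sigma\rangle,\sigma)$, where $D$ is dihedral of order $2m$ and $\sigma$ is a reflection. An {\it extension of degree $d$} is a surjective quandle homomorphism whose fibers have $d$ elements.

\subsection{Diagrams}\label{diagsec}

Throughout, $M$ is a closed, connected, oriented $3$-manifold and $I=[0,1]$. A {\it surface-link} is a closed surface embedded in the interior of $M\times I$, or in $\R^4$, considered up to ambient isotopy. A connected one is a {\it surface-knot}. A diagram is a generic projection to $M$, or to $\R^3$, with height information. We list the sheets at a triple point in the order bottom, middle, top. Three modifications will be used.

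\medskip\noindent
{\it Tubes.} Two components can be joined by a thin tube along any arc. In general position the tube crosses the other sheets in small circles, so no triple point is created. The group of the complement acquires one relation, which identifies the meridians at the two ends, transported along the arc and suitably oriented~\cite{Boyle}.

\medskip\noindent
{\it Crosscaps.} The connected sum with a standard projective plane creates no triple point. It adds the relation that the meridian has square $1$.

\medskip\noindent
{\it Smoothing.} A band move followed by a type I Reidemeister move changes a crossing into either of its smoothings. Given two sheets of the form $(\mbox{crossing})\times[-1,1]$, make this change at level $-1/2$ and undo it at level $1/2$. This joins the sheets by a $1$-handle and replaces a segment of the double curve by two branch points. If these are the middle and top sheets of a triple point whose bottom sheet is level $0$, the triple point disappears. We call this {\it smoothing the triple point}.

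\subsection{Colorings and homology}

A coloring by $(X,\rho)$ labels each piece of a sheet, with a chosen normal, by an element of $X$. Reversing the normal changes $x$ to $\bar x$. Passing under a sheet labeled $y$ in the direction of its normal changes $x$ to $x\lt y$. Let
$$G_{(X,\rho)}=\langle\, X \mid xy=y(x\lt y),\ x\bar x=1\,\rangle .$$
Regions may also be colored, by a set $Y$ on which this group acts. Crossing a sheet labeled $x$ along its normal then changes $g\in Y$ to $gx$.

The chain group $C_n^{Q,\rho}(X)_Y$ is generated by the tuples $(g;x_1,\dots,x_n)$. A tuple with $x_i=x_{i+1}$ for some $i$ is zero, and for $1\le i\le n$ there is an {\it inversion relation}
$$(g;x_1,\dots,x_n)=-(gx_i;\,x_1\lt x_i,\dots,x_{i-1}\lt x_i,\bar x_i,x_{i+1},\dots,x_n).$$
In degree three the boundary is
\begin{equation}\label{bdry}
\begin{split}
\partial(g;x,y,z)={}&(gx;y,z)-(g;y,z)+(g;x,z)-(gy;x\lt y,z)\\
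&+(gz;x\lt z,y\lt z)-(g;x,y).
\end{split}
\end{equation}
Without region colors we omit $g$ and $Y$. A colored triple point has a weight $\pm(g;x,y,z)$, and the terms of (\ref{bdry}) are the crossings on the six faces of a small cube around it. The sum of the weights is a cycle. Colorings persist under isotopy, and the homology class of this cycle does not change~\cite{KO}.

\subsection{Normal Euler numbers}

Suppose that $\rho$ has no fixed point. Put $\varepsilon(x,x)=1$, $\varepsilon(\bar x,x)=-1$, and $\varepsilon(x,y)=0$ otherwise. This function is invariant under $\Inn(X)$ and respects the inversion relations. Applying it to the six terms of (\ref{bdry}) gives
$$\theta(x,y,z)=\varepsilon(x,z)-\varepsilon(x\lt y,z).$$
Since $\theta(x,x,z)=\theta(x,y,y)=0$, the function $\theta$ is a $3$-cocycle on $C_*^{Q,\rho}(X)$. The next lemma is a colored form of Satoh's count of branch points~\cite{Sat2}. It also fixes our sign convention for the normal Euler number $e$.

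\begin{lemma}\label{eulerlem}
Let $F$ be a component of a colored surface-link in $\R^4$. Then $e(F)$ is the sum of the values of $\theta$ on the weights of the triple points whose top sheet lies on $F$.
\end{lemma}
{\it Proof.} Surround each triple point and each branch point by a small sphere, oriented as a boundary. Evaluate $\varepsilon$ on those crossings on these spheres whose over-arc lies on $F$. The two ends of a double arc give opposite values, so the total is zero. At a triple point the first two terms of (\ref{bdry}) cancel, and so do the last two. What remains is $\theta$ if the top sheet is on $F$, and zero otherwise. Around a branch point we see a curve with one crossing, of weight $\pm(x,x)$ according to its writhe. By Banchoff's formula (see~\cite{CS}), these writhes add up to the normal Euler number, up to a universal sign. $\Box$

\begin{lemma}[Satoh]\label{satohlem}
There is a surface-link $P\cup Q$ in $\R^4$ with a diagram that has exactly two triple points, whose sheets lie on $(P,Q,P)$ and $(Q,P,Q)$.
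\end{lemma}
{\it Proof.} In~\cite{Sat2} there is a link with two triple points, with $e(P)=-e(Q)=\pm2$, whose group is the quaternion group $\langle a,b\mid aba=b,\ bab=a\rangle$. Its meridians give a coloring by the conjugation quandle $\{\pm i,\pm j\}$, with $\pm i$ on $P$ and $\pm j$ on $Q$. Here $\theta(x,y,z)\ne0$ only if $x=\pm z$ and $y\neq\pm z$. By Lemma~\ref{eulerlem}, both kinds of triple point are present. $\Box$

\section{Degrees of extensions of dihedral quandles}\label{extsec}

For an odd prime $p$, let $k(p)$ be the least $k\geq1$ with $2^k\equiv\pm1\pmod p$. Thus $k(3)=1$, $k(5)=2$, and $k(p)\geq3$ for $p\geq7$. The subgroup of $\F_p^*$ generated by $2$ and $-1$ has order $2k(p)$. The goal of this section is the following.

\begin{theorem}\label{extthm}
Let $m\geq3$ be odd.
\begin{itemize}
\item[{\rm (i)}] There is a CNS extension $E\to R_m$ of degree $d$ with $\Inn(E)$ solvable if and only if $2^{k(p)}\mid d$ for some odd prime $p$ dividing $md$.
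\item[{\rm (ii)}] There is a CNS extension of $R_m$ of degree $2^j$ if and only if $j\geq k(p)$ for some prime $p$ dividing $m$.
\item[{\rm (iii)}] The least degree of a CNS extension of $R_m$ is $2$ if $3\mid m$, is $4$ if $5\mid m$ and $3\nmid m$, and is $6$ otherwise.
\end{itemize}
\end{theorem}

Parts (ii) and (iii) have no solvability hypothesis. As in~\cite{COS}, the examples are coset quandles of a group that extends a dihedral group by an elementary abelian $2$-group.

\begin{lemma}\label{constrlem}
If $p$ is an odd prime dividing $md$ and $2^{k(p)}\mid d$, then $R_m$ has a CNS extension of degree $d$ with solvable inner automorphism group.
\end{lemma}
{\it Proof.} Write $md=2^jN$ with $N$ odd. Let $r$ be the largest multiple of $k(p)$ not exceeding $j$, so that $r\le j<2r$. Let $\zeta$ be a primitive $p$th root of unity in characteristic $2$. Then $\lambda=\zeta+\zeta^{-1}$ is a non-zero element of $\F_{2^r}$. The matrices
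$$\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\ \lambda&1\end{pmatrix}$$
are involutions. Their product has trace $\lambda$ and determinant $1$, so it has order $p$. Since $p\mid N$, the dihedral group $D$ of order $2N$ acts on $V=\F_{2^r}^2$, with generating reflections $\sigma,\tau$ acting by these matrices. The line $L=[V,\sigma]$ is the fixed space of $\sigma$, and $V=L\oplus L'$ with $L'=[V,\tau]$. As $N$ is odd, $\sigma$ and $\tau$ are conjugate, so $L$ and $L'$ are conjugate in the solvable group $G=V\rtimes D$.

Choose $v\in V\setminus L$ and put $s=v\sigma$. Then $s^2$ is a non-trivial element of $L$, and $vsv=s^{-1}$. Since $1\le 2r-j\le r$, there is a subgroup $P_0\le L$ of order $2^{2r-j}$ that contains $s^2$. The group $P=P_0\langle s\rangle$ is abelian, $P\cap V=P_0$, and $|G:P|=2^jN$. Let $E=(G,P,s)$. The projection $G\to D$ induces surjections $E\to R_N\to R_m$, whose composite has degree $d$.

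The normal closure of $s$ contains $[V,s]=L$, hence $V$, and it maps onto $D$. So the conjugates of $s$ generate $G$. Therefore $\Inn(E)$ is the image of $G$, and $E$ is connected. Some conjugate of $s^2$ lies in $L'\setminus\{1\}$, hence outside $P$, so $E$ is not involutory. Finally, $v$ normalizes $P$, so $\rho(Pg)=Pvg$ is a well-defined involution commuting with $G$. It is good because $vsv=s^{-1}$. $\Box$

\begin{lemma}\label{orderlem}
If $E$ is a CNS quandle and $\Inn(E)$ is solvable, then $p\,2^{k(p)}$ divides $|E|$ for some odd prime $p$.
\end{lemma}
{\it Proof.} Let $G=\Inn(E)$ and $s=S_x$. The conjugates of $s$ generate $G$, the element $s$ is conjugate to $s^{-1}$, and $s^2\neq1$. In particular, abelian quotients of $G$ have order at most $2$. The map $y\mapsto S_y$ is equivariant, so in every quotient of $G$ the size of the class of $s$ divides $|E|$.

Consider a quotient whose order is not divisible by $4$. It has a normal subgroup of odd order and index at most $2$. If the index is $2$, then $s$ lies outside this subgroup and has even order. In either case the class of $s$ has odd size. Inversion then fixes a member of the class, so $s^2=1$ in this quotient.

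It follows that $4\mid |G|$. Replace $G$ by a smallest quotient of order divisible by $4$, and let $V$ be a minimal normal subgroup. Then $4\nmid|G/V|$, so $V$ is an elementary abelian $2$-group. Let $\bar G$ be the image of $G$ in $GL(V)$, an irreducible group with $4\nmid|\bar G|$. If $|\bar G|\le2$, then $V$ is central of order $2$. The preimage of the normal $2$-complement of $G/V$ is then $V\times O$ with $O$ of odd order, and $G/O$ is abelian of order $4$. This is impossible. Hence the image $\bar s$ is an involution whose class has odd size greater than $1$.

Let $p$ be a prime dividing this size. The Sylow $p$-subgroups of $\bar G$ lie in its normal $2$-complement, so their number is odd and $\bar s$ normalizes one of them. By the choice of $p$ it does not centralize that subgroup. We obtain a non-trivial $p$-element $u=g^{-1}\bar sg\bar s$, which is inverted by $\bar s$. Let $w$ be a power of $u$ of order $p$. Its eigenvalues include a primitive $p$th root of unity, and they are closed under squaring and inversion. Thus
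$$2k(p)\le\rank(w-1)\le\rank(u-1)\le2\,\rank(\bar s-1).$$
So $2^{k(p)}$ divides $|V:C_V(s)|$, which divides the size of the class of $s$ because $V$ is normal. Both $p$ and $2^{k(p)}$ therefore divide $|E|$. $\Box$

\begin{lemma}\label{solvlem}
If $E\to R_m$ is a connected extension of degree $2^j$, then $\Inn(E)$ is solvable.
\end{lemma}
{\it Proof.} Let $K$ be the kernel of $G=\Inn(E)\to\Inn(R_m)$, and let $s=S_x$. The stabilizer of the fiber through $x$ is $H=K\langle s\rangle$. It is transitive on that fiber, so the class of $s$ in $H$ has size dividing $2^j$. By Kazarin's theorem~\cite{Kaz}, a conjugacy class of prime power size in a finite group generates a solvable subgroup. Hence $[K,s]$ lies in the solvable radical $R$ of $K$. The conjugates of $s$ generate $G$, so $G$ centralizes $K/R$. Thus $K/R$ is abelian, and $K$ and $G$ are solvable. $\Box$

\bigskip\noindent
{\it Proof (of Theorem~\ref{extthm}).} Lemmas~\ref{constrlem} and~\ref{orderlem} give (i), and Lemma~\ref{solvlem} then gives (ii). Every degree is even, because $|E|$ is even. Degrees $2$ and $4$ are decided by (ii), and degree $6$ occurs by (i) with $p=3$. $\Box$

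\begin{remark}{\rm
The elements of order $3$ in $PSL_2(11)$ form a CNS quandle of order $110$. Its product with $R_m$ has degree $110$, which fails the condition in (i) when $3\nmid m$. So solvability cannot be dropped from (i).
}\end{remark}

\section{Triple point numbers in thickened $3$-manifolds}\label{triplesec}

Let $T(M)$ be the set of triple point numbers of non-orientable surface-knots in $M\times I$.

\begin{theorem}\label{TPthm}
Let $M$ be a closed, connected, orientable $3$-manifold.
\begin{itemize}
\item[{\rm (i)}] If $H_1(M;\Z_2)\neq0$, then $T(M)=\{0,1,2,3,\dots\}$.
\item[{\rm (ii)}] If $H_1(M;\Z_2)=0$, then $1\notin T(M)$. If moreover $M$ is reducible or Haken, then $T(M)=\{0,2,3,4,\dots\}$.
\item[{\rm (iii)}] Suppose $M$ contains a non-separating closed orientable surface of genus $h$. Then every $n\geq0$ is attained in every non-orientable genus $g\geq2h+9$, and every odd $n$ in every non-orientable genus $g\geq2h+3$.
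\end{itemize}
\end{theorem}

We begin with two lower bounds. In this section cohomology has $\Z_2$ coefficients unless stated otherwise, and $\xi\cdot\xi'$ is the cup product evaluated on a closed surface.

Let $F$ be a surface-link, and let $f$ be a homomorphism from $\pi_1(M\times I\setminus F)$ to the symmetric group $\Sigma_4$ that sends meridians to transpositions. The associated $4$-fold branched covering has two unbranched points over each point of $F$. They form a double covering of $F$, and so define a class $\xi_f\in H^1(F)$.

\begin{lemma}\label{ranklem}
Let $f_1^+,\dots,f_n^+$ and $f_1^-,\dots,f_n^-$ be such homomorphisms, where each $f_i^+$ is trivial on $M\times\{1\}$ and each $f_i^-$ is trivial on $M\times\{0\}$. Then $t(F)$ is at least the rank of the matrix $(\xi_{f_i^+}\cdot\xi_{f_j^-})$.
\end{lemma}
{\it Proof.} The hypotheses and the matrix are preserved by isotopy, so take any diagram. Let $\Lambda\subset F$ be the closure of the set of points lying directly below another point of $F$. Define $\Lambda'$ in the same way with ``above''. These are the lower and upper decker graphs.

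A loop in $F\setminus\Lambda$ can be pushed vertically to $M\times\{1\}$ without meeting $F$ again. So $\xi_{f_i^+}$ vanishes on $F\setminus\Lambda$, and it is dual to a mod $2$ cycle $z_i\subset\Lambda$. Likewise $\xi_{f_j^-}$ is dual to a cycle $z'_j\subset\Lambda'$.

The two graphs meet only at branch points and at the middle preimages of triple points. A branch point is a univalent vertex of each graph, so it lies on no cycle. At a middle preimage $q$ the graphs are two transverse arcs. This point contributes $1$ to the $(i,j)$ entry exactly when $q\in z_i$ and $q\in z_j'$. Hence the matrix is a sum of matrices of rank at most $1$, one for each triple point. $\Box$

\bigskip

The second bound is the mod $2$ triple linking number~\cite{CKSS,Sat3}, taken in a covering space. Let $\hat M\to M'\to M$ be connected coverings, the first regular with cyclic deck group $\Gamma$. Suppose that a surface-knot $F$ lifts homeomorphically to $F_0\subset\hat M\times I$. Let $F_u$ be its translate by $u\in\Gamma$, and let $F_\infty$ be the rest of the preimage of $F$. Lift a triple point so that its middle sheet is on $F_0$. We say that it has {\it type} $(u,v)$ if its bottom sheet is then on $F_u$ and its top sheet on $F_v$, where $u,v\in\Gamma\cup\{\infty\}$.

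\begin{lemma}\label{typelem}
Suppose a diagram of $F$ has $n$ triple points, of pairwise distinct types $(u,v)$ with $u\neq0$ and $v\ne0$. Then $t(F)=n$.
\end{lemma}
{\it Proof.} There is a unique class $\lambda_v^+\in H^1(\hat M\times I\setminus F_v)$ that is $1$ on all meridians and vanishes on $\hat M\times\{1\}$. It counts the passages of a loop under $F_v$. Similarly $\lambda_u^-$, which vanishes on $\hat M\times\{0\}$, counts passages over $F_u$. For $u,v\ne0$ their restrictions to $F_0$ are dual to the curves where $F_0$ lies under $F_v$ and over $F_u$. So their product on $F_0$ is the parity of the number of triple points of type $(u,v)$. Isotopies lift to $\hat M\times I$, so this parity is invariant. Hence each of the $n$ types appears in every diagram. $\Box$

\bigskip

A {\it Hopf diagram} will mean the two-crossing diagram of the Hopf link in a disk. Each of its circles is the over-arc at one crossing. Its product with a circle is a diagram of two tori in a solid torus, without triple points. Such tori are the building blocks of the examples in~\cite{CKSS}.

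\bigskip\noindent
{\it Proof (of Theorem~\ref{TPthm} (i)).} The standard projective plane gives $0$, so let $n\geq1$. A non-zero class in $H^1(M)$ is dual to an embedded surface, some component $S$ of which does not separate. Choose a simple loop $\gamma$ that meets $S$ transversely once. In each of $n$ disjoint solid tori parallel to $\gamma$, place the product of a Hopf diagram with a circle. Call the resulting tori $A_i$ and $B_i$, and put $S$ above all of them.

The $i$th solid torus contains two triple points, $(A_i,B_i,S)$ and $(B_i,A_i,S)$. Smooth the second. This gives a link
$$L=A\cup B_1\cup\dots\cup B_n,\qquad A=S\,\#\,A_1\,\#\cdots\#\,A_n,$$
with exactly $n$ triple points, $(A,B_i,A)$ for $1\le i\le n$.

Let $f_i^+$ send a loop to $(12)^a(34)^b$, where $b$ counts its passages under $B_i$ and $a$ counts its passages under $L\setminus B_i$. Define $f_i^-$ in the same way by passages over. Then $\xi_{f_i^+}$ and $\xi_{f_i^-}$ are dual to the lower and the upper preimages of the double curves between $B_i$ and $L\setminus B_i$. Each of these cycles passes through the middle preimage of the $i$th triple point and of no other. Hence $(\xi_{f_i^+}\cdot\xi_{f_j^-})$ is the identity matrix.

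It remains to connect the link while keeping these homomorphisms. For each $l$ choose a small ball in $M$ that meets the diagram in two parallel disks, one from $A$ and one from $B_l$, with meridians $\alpha$ and $\beta$. Add a small unknotted sphere between the disks, with meridian $\mu$. Over this ball, join each disk to the sphere by a tube, choosing the arcs so that the new relations are
$$\mu^{\pm1}=(\mu\alpha)^{-1}\alpha(\mu\alpha),\qquad \mu^{\pm1}=(\mu\beta)^{-1}\beta(\mu\beta).$$
Every $f_i^\pm$ sends each of $\alpha,\beta$ to $(12)$ or $(34)$. In all cases both relations hold with $\mu\mapsto(23)$. So every $f_i^\pm$ extends to the new complement, unchanged away from the balls.

The new surface is a connected sum of the components of $L$, and the matrix is unchanged. Now add a crosscap. The homomorphisms extend again, and their classes vanish on the crosscap, where the monodromy is generated by a single transposition. We obtain a non-orientable surface-knot $F$ with $n$ triple points, and $t(F)=n$ by Lemma~\ref{ranklem}. $\Box$

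\bigskip\noindent
{\it Proof (of Theorem~\ref{TPthm} (iii)).} Let $S$ be the given surface, and choose $\gamma$ as before. The preceding construction has non-orientable genus $2h+4n+1$, and more crosscaps can be added. This settles $n\le2$.

In general, let $Z\subset D^2$ consist of $k$ disjoint Hopf diagrams. Let $\varphi$ be an orientation-preserving diffeomorphism of $D^2$ that permutes them cyclically and preserves the crossing information. Place the mapping torus of $Z$ in a neighborhood of $\gamma$, and put $S$ on top. There are $2k$ triple points, and each circle of $Z$ lies on the middle sheet of exactly one. We take $M'=M$, and let $\hat M$ be a cyclic covering dual to $S$.

First let $\varphi^k$ turn each Hopf diagram through a half-turn, exchanging its two circles. The mapping torus is a single torus, which lifts to the $2k$-fold covering. Fix a circle $K$ of $Z$ and smooth its triple point. The result is a surface-knot of orientable genus $h+1$ that also lifts. For a suitable generator of $\Gamma=\Z_{2k}$, the triple point of $\varphi^i(K)$ has type $(k,i)$, where $i\neq0$. Lemma~\ref{typelem} gives the triple point number $2k-1$.

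Next let $\varphi$ be a rotation of order $k\geq3$. Now there are two tori, which lift to the $k$-fold covering. Let $K\cup K'$ be one of the Hopf diagrams, and smooth the triple points of $K$ and $\varphi(K')$. The result has orientable genus $h+2$. For $0\ne i\in\Z_k$, the triple points of $\varphi^i(K)$ and $\varphi^{i+1}(K')$ have types $(1,i)$ and $(-1,i)$. So the triple point number is $2k-2$.

In both cases, adding crosscaps affects neither the lifting nor the types. $\Box$

\bigskip

In a $\Z_2$-homology sphere every closed connected surface separates. For part (ii) we pass to a covering in which one does not.

\begin{lemma}\label{coverlem}
Let $M$ be reducible or Haken, with $H_1(M;\Z_2)=0$. Then there are a connected surface $S$ that splits $M$ into $W_1$ and $W_2$, and a connected covering $M'\to M$, with the following property. Some components $W_1'$ and $W_2'$ of the preimages of $W_1$ and $W_2$ have three common boundary components $S_0,S_1,S_2$, each mapped homeomorphically to $S$.
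\end{lemma}
{\it Proof.} Let $S$ be an essential sphere if $M$ is reducible, and an incompressible surface of positive genus otherwise. Let $W$ be either side. We first find a connected covering of $W$ that contains at least three homeomorphic lifts of $S$.

The index of $\pi_1S$ in $\pi_1W$ is not $2$, since otherwise $\pi_1M$ would map onto $\Z_2$. If $S$ is a sphere, the index is not $1$ by the Poincar\'e conjecture, and the universal covering of $W$ will do.

Suppose $S$ has positive genus. The index is not $1$, because $H_1(S;\Z)\to H_1(W;\Z)$ has a kernel. A finite index is at most $2$ by~\cite[Theorem 10.5]{Hem}, so the index is infinite. By Long and Niblo~\cite{LN}, the group of an incompressible boundary component of a Haken manifold is an intersection of subgroups of finite index. So there is an infinite tower of non-trivial finite coverings of $W$ through which $S$ lifts homeomorphically. At each step the preimage of the current lift of $S$ is disconnected, so the number of boundary components tends to infinity. The first Betti number is at least the sum of their genera, so it eventually exceeds $b_1(S)$. At that stage some primitive integral class of degree one vanishes on the lift of $S$. The corresponding $3$-fold cyclic covering has the required property.

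Glue the coverings of $W_1$ and $W_2$ along three lifts of $S$. To each remaining boundary component $S'$, attach the covering of the opposite side that corresponds to the subgroup $\pi_1S'\le\pi_1S$. That covering has a copy of $S'$ in its boundary, because $S$ is $\pi_1$-injective. Repeat this for all new boundary components. The union is $M'$. $\Box$

\bigskip\noindent
{\it Proof (of Theorem~\ref{TPthm} (ii)).} The value $1$ is excluded by Satoh's argument for $\R^4$~\cite{Sat1}, which we recall. Since $H_2(M;\Z_2)=0$, every diagram has a checkerboard coloring. Along a double arc, choose normals $n$ and $n'$ of the upper and lower sheets that point into the same black quadrant. Orient the arc by a vector $v$ such that $(n,n',v)$ is positive. The two black quadrants give the same orientation.

At a triple point, the four half-arcs that lie on the middle sheet are all directed inward or all outward, and the other two have the opposite direction. If there is only one triple point, one of these four must therefore lead to a branch point. The third sheet lies above both sheets of that arc or below both. So the branch point can be pulled through it by a Roseman move, which removes the triple point.

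Now let $M$ be reducible or Haken, and apply Lemma~\ref{coverlem}. Let $\hat M\to M'$ be the infinite cyclic covering dual to $S_2$. Choose a loop $\gamma'$ in $W_1'\cup W_2'$ that crosses each of $S_0$ and $S_1$ once and otherwise stays in the interiors of the two pieces. In general position its image $\gamma$ is a simple loop that meets $S$ twice. Place the product of a Hopf diagram with a circle along $\gamma$, giving tori $A$ and $B$, and put $S$ on top. Of the four triple points, smooth the point $(B,A,S)$ that comes from $S_0$. In disjoint small balls add $l\geq 0$ copies $P_j\cup Q_j$, $2\le j\le l+1$, of the link of Lemma~\ref{satohlem}.

The union of $S_0$ and a neighborhood of $\gamma'$ misses $S_2$, so it has a lift to $\hat M$. Lift $S\#A$ over this lift, and lift $B$ over its translate by $1$. Lift $P_j$ over any lift of its ball, and $Q_j$ over the translate of that lift by $j$. Since $\hat M$ is connected, we can join $S\#A$ to each other component by one tube, along an arc whose lift connects the chosen lifts. Add a crosscap. We obtain a non-orientable surface-knot $F$ with a homeomorphic lift $F_0$.

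The remaining triple point that comes from $S_0$ has type $(1,1)$. The copy of $S$ in each $F_u$, $u\in\Z$, lies over $S_0$, so the sheets over $S_1$ belong to $F_\infty$. Hence the two triple points that come from $S_1$ have types $(1,\infty)$ and $(-1,\infty)$. Those of $P_j\cup Q_j$ have types $(j,j)$ and $(-j,-j)$. By Lemma~\ref{typelem}, $t(F)=2l+3$. Using a small sphere in place of $(S\#A)\cup B$ gives $2l$. $\Box$

\section{Homology classes of $\tilde R_3$ represented in $4$-space}\label{conjsec}

Identify the elements $0,1,2$ of $\tilde R_3$ with the unit quaternions
$$(1-i)/\sqrt2,\qquad(1-j)/\sqrt2,\qquad(1-k)/\sqrt2,$$
and $3,4,5$ with their inverses. Then $x\lt y=y^{-1}xy$ and $\bar x=x^{-1}$ reproduce the table in~\cite{COS}. By the computation in~\cite[Lemma 4.1]{COS}, the group $H_3^{Q,\rho}(\tilde R_3)$ is infinite cyclic, generated by the class of
$$c=(2,1,2)+(2,0,1)-(1,0,2)-(0,2,1).$$

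\begin{theorem}\label{conjthm}
A class in $H_3^{Q,\rho}(\tilde R_3)$ is represented by a colored surface-knot in $\R^4$ if and only if it is a multiple of $16[c]$. For $n\geq1$, the class $16n[c]$ is represented by a non-orientable surface-knot $F$ with $t(F)=e(F)=64n$.
\end{theorem}

The conjecture in the concluding remarks of~\cite{COS} asserts that these classes vanish even when checkerboard region colors are recorded. Forgetting region colors is a chain map, so the theorem disproves it.

In the next two lemmas $(X,\rho)$ is connected, $\rho$ is not the identity, and $G=G_{(X,\rho)}$. The kernel of $G\to\Inn(X)$ is central, and $G$ has abelianization $\Z_2$. So $G$ is finite, by Schur's theorem. We let $G$ act on itself by right multiplication.

\begin{lemma}\label{reallem}
Given a cycle in $C_3^{Q,\rho}(X)_G$ written as a sum of $l$ terms $\pm(g;x,y,z)$, there is a colored diagram of a surface-knot in $\R^4$ with exactly $l$ triple points, whose weights are the terms $\pm(x,y,z)$.
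\end{lemma}
{\it Proof.} We first build a diagram in a closed $3$-manifold, in the usual way~\cite{CKS,COS}. Take an oriented cube with a colored triple point for each term. Call a face $(g;x,y)$ degenerate if $y\in\{x,\bar x\}$. Since $\rho$ has no fixed point, $C_2^{Q,\rho}(X)_G$ is free on the non-degenerate faces modulo inversions. So these faces cancel in pairs. Join each pair by an orientation-preserving $1$-handle that carries $(\mbox{crossing})\times I$.

On a degenerate face, choose normals so that both strands have color $x$. In a collar, change the crossing into the smoothing that respects these normals, as in Section~\ref{diagsec}. This creates a branch point and merges two regions of the same color. The diagram now meets the boundary in disjoint circles. Attach a $2$-handle along each circle, with its core as a new piece of the sheet, and fill the remaining boundary with handlebodies. If the manifold is disconnected, take a connected sum, multiplying region colors on the left to make them agree. We have a diagram in a closed, connected, oriented manifold, with regions colored by $G$.

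This manifold becomes $S^3$ after integral surgery on a link, which we take transverse to the sheets and disjoint from the double curves. Along a component of the link we read a word $x_1\cdots x_r$ in the sheet colors. Because of the region colors, this word is trivial in $G$. It can therefore be reduced to the empty word by the moves $xy\leftrightarrow y(x\lt y)$ and $x\bar x\leftrightarrow\emptyset$. Drawing these moves as crossings, caps and cups gives a colored tangle diagram $T\subset D^2$ with that boundary word.

The sheets meet the boundary of a neighborhood of the component in $r$ meridians. These are longitudes of the solid torus glued in by the surgery, so we can extend the diagram over that solid torus by $S^1\times T$. No triple point is added. Deleting a point of $S^3$ gives a colored diagram of a surface-link in $\R^4$.

Finally, add a small sphere of each color. A tube that enters such a sphere below it and leaves above it has its color changed by the corresponding $S_y^{\pm1}$. Since $X$ is connected, any two components can now be joined by a colored tube. $\Box$

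\begin{lemma}\label{translem}
Let $N=2|G|/|X|$. If $z\in C_3^{Q,\rho}(X)$ is a cycle with $l$ terms, then $N[z]$ is represented by a diagram of a surface-knot in $\R^4$ with $Nl$ triple points.
\end{lemma}
{\it Proof.} Fix $x_0\in X$, and let $G_x$ be the set of $g\in G$ that carry $x_0$ to $x$ or to $\bar x$. Then $|G_x|=N$, $G_{\bar x}=G_x$, and $G_x\,y=G_{x\lt y}$. In particular $G_x\,x=G_x$. It follows that
$$(x_1,\dots,x_n)\longmapsto\sum_{g\in G_{x_1}}(g;x_1,\dots,x_n),\qquad n=2,3,$$
respects the relations and commutes with (\ref{bdry}). Apply Lemma~\ref{reallem} to the image of $z$. $\Box$

\bigskip

The converse direction of the theorem uses a Chern--Weil computation of the kind made for singular connections in~\cite{KM}.

\begin{lemma}\label{chernlem}
Let $F\subset S^4$ be a surface-knot. Suppose a representation $\pi_1(S^4\setminus F)\to SU(2)$ sends a meridian to a matrix with eigenvalues $\exp(\pm2\pi i\alpha)$, where $0<\alpha<1/2$. Then $\alpha^2e(F)$ is an integer.
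\end{lemma}
{\it Proof.} Let $\nabla$ be the associated flat connection, and let $U$ be a tubular neighborhood of $F$. On $U\setminus F$, the holonomy around an oriented normal circle is $\exp(-2\pi\alpha J)$ for a unique skew-Hermitian endomorphism $J$ with $J^2=-1$. It is parallel. Let $\eta$ be a connection form of the normal circle bundle, with integral $2\pi$ on the fibers. Reversing the local orientation of the fibers changes the signs of both $J$ and $\eta$, so $J\eta$ is globally defined.

Let $\beta$ be a radial function that is $1$ near $F$ and $0$ near $\partial U$. The connection $\nabla'=\nabla-\alpha\beta J\eta$ has curvature $2\pi\alpha J\Phi$, where $\Phi=-d(\beta\eta)/2\pi$ is a Thom form of the normal bundle, with twisted coefficients. Near $F$, this connection has trivial holonomy on the fibers, and its curvature vanishes on vertical vectors. It is thus pulled back from $F$, and it extends to a connection on an $SU(2)$-bundle over $S^4$. The second Chern number of this bundle is
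$$\frac1{8\pi^2}\int{\rm tr}\,(2\pi\alpha J\Phi)^2=-\alpha^2\int\Phi\wedge\Phi=\pm\alpha^2e(F).\qquad\Box$$

\medskip\noindent
{\it Proof (of Theorem~\ref{conjthm}).} From $2\lt1=0$, $2\lt0=\bar1$, $1\lt0=2$ and $0\lt2=1$ we get $\theta(c)=4$. By Lemma~\ref{eulerlem}, a colored surface-knot $F$ that represents $r[c]$ has $e(F)=4r$. The coloring gives a representation in $SU(2)$ with $\alpha=1/8$. Lemma~\ref{chernlem} yields $64\mid e(F)$, that is, $16\mid r$.

For $X=\tilde R_3$ we have $\Inn(X)\cong\Sigma_4$, and $G\to\Sigma_4$ is an isomorphism on abelianizations. Its central kernel is therefore a quotient of $H_2(\Sigma_4;\Z)\cong\Z_2$. Since $G$ maps onto the binary octahedral group, $|G|=48$ and $N=16$. Lemma~\ref{translem}, applied to $nc$, gives a surface-knot $F$ that represents $16n[c]$ with $64n$ triple points. It has $e(F)=64n\neq0$, so it is non-orientable.

If $y\notin\{x,\bar x\}$, then $x\lt y\notin\{x,\bar x\}$. If $y\in\{x,\bar x\}$, then $x\lt y=x$. Hence $|\theta|\le1$ on $\tilde R_3$, and Lemma~\ref{eulerlem} gives $t(F)\geq e(F)$. $\Box$

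\bigskip

The analogue of the conjecture also fails for every CNS quandle, and in particular for all the extensions of Section~\ref{extsec}.

\begin{proposition}
Every connected symmetric quandle $(X,\rho)$ with $\rho\neq{\rm id}$ colors a surface-knot in $\R^4$ whose class in $H_3^{Q,\rho}(X)$ has infinite order.
\end{proposition}
{\it Proof.} By Lemma~\ref{translem} it suffices to show that $\theta$ is non-zero on some cycle. If not, then $\theta=\psi\circ\partial$ for a rational cochain $\psi$ on $C_2^{Q,\rho}(X)$. The function $\kappa=\varepsilon-\psi$ is then a rack $2$-cocycle with $\kappa(x,x)=1$ and $\kappa(\bar x,y)=-\kappa(x,y)$. By~\cite{EG}, a rational rack $2$-cocycle of a finite connected quandle is a constant plus a coboundary. So $\kappa(x,y)=1+h(x)-h(x\lt y)$ for some function $h$. Summing over $x$ gives $0=|X|$, a contradiction. $\Box$

\bigskip\noindent
{\bf Concluding remarks.}
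We have not determined $T(M)$ when $M$ is an irreducible, non-Haken $\Z_2$-homology sphere, such as $S^3$. Our surfaces with three triple points in $\Z_2$-homology spheres use a splitting of $\pi_1M$, and we do not know whether the value $3$ occurs in $\R^4$. On the algebraic side, Theorem~\ref{extthm} decides whether a degree $d$ occurs whenever $3\mid md$ or $d$ is a power of $2$. For the other pairs $(m,d)$, we have not listed the additional degrees that come from non-solvable groups.

\end{document}
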